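# Totally Asynchronous Fixed-Point Iterations without Maximum-Norm Contraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper considers a fixed-point problem split among $Q$ processors, which update their blocks in an arbitrary order and with unbounded delays. The classical theory requires a contraction in a maximum norm, and so covers a map with Euclidean Lipschitz constant $L$ only when $L<Q^{-1/2}$. We find the correct threshold, up to a constant factor, for systems in which every update is computed from a snapshot of the state and the updates of each processor take effect in order. The main result is that every such iteration converges if $L\le 1/(5\log_2(16Q))$, with no step size, randomization or bound on the delays. The order $1/\log Q$ is optimal, even for linear maps without delays. If either the snapshot property or the ordering is dropped, the threshold falls back to order $Q^{-1/2}$. The logarithmic threshold holds for every $\ell_p$ norm with $1<p<\infty$, while for $p=1$ every contraction converges.

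## 1 Introduction and Motivation

In this paper we study the distributed solution of $x=f(x)$, where each of $Q$ processors is responsible for one block of $x$. In a *totally asynchronous* implementation nobody waits. The processors work at unrelated speeds, and the information they use may be arbitrarily old.

The convergence theory of these schemes rests on maximum norms. Chazan and Miranker [1] proved that the componentwise iteration $x\leftarrow Gx+b$ converges under all schedules if and only if $\rho(|G|)<1$. Here $|G|$ is the matrix of absolute values and $\rho$ is the spectral radius. The necessity part was strengthened in [2]. The sufficiency part was extended to nonlinear block maps that contract in a weighted maximum norm [3]–[6]; see [7] for a survey and [8] for rates. However, many maps in optimization and game theory contract in the *Euclidean* norm, because of cancellations that a maximum norm does not see. Passing from one norm to the other can cost a factor $\sqrt Q$.

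A large literature avoids this loss by changing the problem. The Euclidean analyses in [9]–[12] bound the delays, tie the step size to them, or draw the blocks at random. The method of [13], motivated by the restrictiveness of the maximum-norm hypothesis, needs no delay bound but relies on random blocks. In [14], each processor returns a full-dimensional vector, and these vectors are averaged. None of these results covers the plain block iteration under an adversarial schedule with unbounded delays.

The necessity theorem of [1] suggests that nothing more can be said. Its schedules, however, may exploit a freedom that many systems do not have. When the state is kept by a server, each processor reads a vector that the server actually held, and its results return in the order in which they were computed. To our knowledge, it has remained open whether the maximum-norm hypothesis is needed in this case. We also know of no result for general nonsymmetric maps that avoids the factor $\sqrt Q$ under an arbitrary update order, even without delays [15].

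The main contribution of this paper is to settle this question. Snapshots and ordering together reduce the loss from $\sqrt Q$ to order $\log Q$, and no further reduction is possible. Neither property helps on its own. The proof keeps the classical plan of finding a norm in which the iteration contracts whatever the schedule is. The difference is that our norm measures whole trajectories and is insensitive to how fast they are traversed.

Several ingredients are classical. The trajectory norm is an integral of the truncated variation of Łochowski [16]. It belongs to the interpolation scale between bounded variation and the supremum norm used in [17], [18]. One of our estimates is a chaining argument of Rademacher–Menshov type. The logarithmic counterexample uses the Hilbert matrix, whose role in triangular truncation and in Gauss–Seidel methods is known from [19], [20].

The paper is organized as follows. Section 2 describes the model and defines the threshold. Section 3 states the convergence theorem and shows that it is sharp. Section 4 specializes it to linear iterations and to projected best responses. Section 5 concludes, and the proofs are in the Appendix.

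## 2 System Model and Problem Formulation

### 2.1 System model

Fix $Q\ge2$ and $1\le p<\infty$. For $q=1,\dots,Q$, let $X_q$ be a nonempty closed convex subset of a real Banach space with norm $|\cdot|$. On $X=X_1\times\dots\times X_Q$ we use the norm
$$\|x\|=\Big(\sum_q|x_q|^p\Big)^{1/p}.$$
The map $f=(f_q):X\to X$ is *$L$-Lipschitz* if $\|f(x)-f(y)\|\le L\|x-y\|$ for all $x,y\in X$. The case of main interest is $p=2$ with Euclidean blocks.

Processor $q$ changes its block at the times in a set $\mathcal T_q\subseteq\{0,1,2,\dots\}$, according to
$$
x_q(n+1)=\begin{cases}f_q\big(x_1(\tau_1^q(n)),\dots,x_Q(\tau_Q^q(n))\big),& n\in\mathcal T_q,\\ x_q(n),&\text{otherwise.}\end{cases}\tag{1}
$$
We consider the following assumptions on the schedule.

**A.1 (Total asynchronism)** Each $\mathcal T_q$ is infinite, $0\le\tau_r^q(n)\le n$, and $\tau_r^q(n)\to\infty$ along $\mathcal T_q$.

**A.2 (Snapshots)** The time $\tau_r^q(n)=\tau_q(n)$ does not depend on $r$.

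**A.3 (Order)** Each function $n\mapsto\tau_r^q(n)$ is nondecreasing on $\mathcal T_q$.

Assumption A.1 is the standard one [6], and A.2 is the consistent-read model of [9]. Assumption A.3 is automatic if a processor finishes one update before reading the state for the next. All three hold if a server collects the blocks and distributes its current vector over first-in-first-out channels. None of them bounds the delays or the relative speeds.

### 2.2 Problem formulation

**Definition 1.** The *threshold* of a class of schedules is the supremum of the numbers $L$ with the following property. For every $L$-Lipschitz map on $Q$ blocks, every initial point and every schedule in the class, iteration (1) converges to a fixed point.

The classical theory gives the following lower bound.

**Proposition 1.** *Under A.1 alone, the threshold is at least $Q^{-1/p}$.*

**Proof.** We have $\max_q|f_q(x)-f_q(y)|\le LQ^{1/p}\max_r|x_r-y_r|$. A contraction in the block-maximum norm converges under A.1 [5], [6, Sec. 6.3]. ∎

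Our goal is to determine the threshold under A.1–A.3.

## 3 Asynchronous Iteration with Ordered Snapshots

Under A.1–A.3, iteration (1) is the case $\alpha=0$ of the following algorithm.

> **Algorithm 1: Asynchronous iteration with ordered snapshots**
>
> Choose $x(0)\in X$ and $\alpha\in[0,1)$. For $n=0,1,\dots$ and every $q$, set
> $$x_q(n+1)=\begin{cases}\alpha x_q(n)+(1-\alpha)f_q\big(x(\tau_q(n))\big),&n\in\mathcal T_q,\\ x_q(n),&\text{otherwise.}\end{cases}$$

We measure progress in rounds. Let $n_0=0$. Let $n_{k+1}$ be the first time $n$ such that every processor $q$ has an update time $t<n$ with $\tau_q(t)\ge n_k$. By A.1, all the $n_k$ are finite.

The convergence condition involves a constant $\kappa_p=\kappa_p(Q)\ge1$, given explicitly in Appendix A. It satisfies
$$\kappa_1=1,\qquad \kappa_2<5\log_2(16Q),\qquad \kappa_p\le C_p\log Q\quad(1<p<\infty),\tag{2}$$
where $C_p$ depends only on $p$.

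**Theorem 1.** *Let $f$ be $L$-Lipschitz, and assume that*
$$\beta\triangleq\kappa_pL<1.\tag{C1}$$
*Then, for every initial point and every schedule satisfying A.1–A.3, Algorithm 1 converges to the unique fixed point $x^\star$ of $f$. Moreover, with $\gamma=\alpha+(1-\alpha)\beta$,*
$$\|x(n)-x^\star\|\le\frac{\gamma^k}{1-\beta}\,\|f(x(0))-x(0)\|\qquad\text{for all }n\ge n_k.\tag{3}$$

**Proof.** We construct a seminorm $[\cdot]$ on finite trajectories that does not increase under monotone changes of time. The key point is the inequality
$$\Big(\sum_q[f_q\circ x]^p\Big)^{1/p}\le\kappa_pL\Big(\sum_q[x_q]^p\Big)^{1/p},\tag{4}$$
valid for trajectories of any length. By A.2 and A.3, the values written by processor $q$ form a monotone time change of $f_q\circ x$. Hence (4) gives a contraction from one round to the next. The details are in Appendix A. ∎

The next theorem shows that the logarithm is necessary, and that so are A.2 and A.3.

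**Theorem 2.** *In each of the following cases there are a linear map on $\mathbb R^Q$ with scalar blocks, an initial point and a schedule for which (1) does not converge.*

*(a) $1<p<\infty$ and $L\le c_p/\ln Q$, where $c_p$ depends only on $p$ and $c_2=\pi$. The schedule is cyclic and has no delays.*

*(b) $p=2$, $Q$ is a power of two, and $L=Q^{-1/2}$. The schedule satisfies A.1 and A.3, and its delays are at most $1$.*

*(c) $p=2$, $Q$ is a power of two, and $L=Q^{-1/2}$. The schedule satisfies A.1 and A.2, and its delays are at most $4Q$.*

**Proof.** See Appendix B. ∎

Combining these statements gives the thresholds.

**Corollary 1.** *For fixed $1<p<\infty$, the threshold under A.1–A.3 is of exact order $1/\log Q$. For $p=2$, the thresholds obey the following bounds.*

| Schedules | Lower bound | Upper bound |
|---|---|---|
| A.1 | $Q^{-1/2}$ | $(2/Q)^{1/2}$ |
| A.1 and A.2 | $Q^{-1/2}$ | $(2/Q)^{1/2}$ |
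| A.1 and A.3 | $Q^{-1/2}$ | $(2/Q)^{1/2}$ |
| A.1, A.2 and A.3 | $1/(5\log_2(16Q))$ | $\pi/\ln Q$ |
| A.1 with no delays | $1/(5\log_2(16Q))$ | $\pi/\ln Q$ |

*In the first three rows, the threshold equals $Q^{-1/2}$ when $Q$ is a power of two.*

For other values of $Q$, the upper bounds in those rows follow by using the largest power of two below $Q$ and setting the remaining components of $f$ to zero.

**Remark 1 - Cost of the delays.** The last two rows of the table have the same order. Thus, in the worst case over maps, unbounded delays lower the threshold by at most a constant factor. The logarithmic loss is already caused by updating the blocks one at a time.

**Remark 2 - Interpretation of the condition.** A maximum-norm argument allows the schedule to present every processor with its worst combination of old values. With snapshots, these combinations must actually occur as states, so the blocks must oscillate many times. With ordering, a processor can produce many oscillations only by reading many. The seminorm in (4) accounts for the number of oscillations as well as their size.

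**Remark 3 - Arbitrary contractions.** If $0<L<1$, the processors may use the $m$-fold iterate $f^m$, which has the same fixed point. The choice $m=\lceil\ln(2\kappa_p)/\ln(1/L)\rceil$ gives $\beta\le1/2$. For fixed $L$ and $p$, this is $O(\log\log Q)$ local iterations per update, whereas Proposition 1 asks for order $\log Q$. If each $f_q$ depends on a bounded number of blocks, one update then involves only $(\log Q)^{O(1)}$ blocks.

Condition (C1) can be combined with the classical comparison-matrix condition. We write $\|S\|_p$ for the operator norm of a matrix on $\ell_p$.

**Theorem 3.** *Let $S$ be a nonnegative $Q\times Q$ matrix. Let $h=(h_q)$ be an $L$-Lipschitz map from $X$ to an $\ell_p$ sum of $Q$ normed spaces. Assume that, for all $q$ and all $x,y\in X$,*
$$|f_q(x)-f_q(y)|\le\sum_rS_{qr}|x_r-y_r|+|h_q(x)-h_q(y)|,\tag{5}$$
*and that*
$$\beta\triangleq\|S\|_p+\kappa_pL<1.\tag{C2}$$
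*Then the conclusions of Theorem 1 hold with this $\beta$.*

**Proof.** See Appendix A. ∎

**Remark 4 - Comparison with previous conditions.** If $\rho(S)<1$, a rescaling of the block norms makes $\|S\|_p<1$ [21]. So the case $h=0$ recovers the condition of [3], [4] for our schedules, and the case $S=0$ is Theorem 1. We have not optimized the constants. The stated bound for $p=2$ exceeds $Q^{-1/2}$ for all $Q\ge2^{13}$.

## 4 Two Special Cases

In this section $p=2$ and the blocks are Euclidean.

**Linear iterations.** For scalar blocks and $f(x)=Gx+b$, Theorem 3 gives the following.

**Corollary 2.** *If $G=G_1+G_2$ with $\big\||G_1|\big\|_2+\kappa_2\|G_2\|_2<1$, then the iteration converges under A.1–A.3.*

For example, let $H$ be a Hadamard matrix of order $Q$, and let $G=H/(5\sqrt Q\log_2(16Q))$. The iteration converges under A.1–A.3, although
$$\rho(|G|)=\frac{\sqrt Q}{5\log_2(16Q)}\to\infty.$$
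Hence the Chazan–Miranker condition is not necessary for these schedules, and it can fail by an unbounded factor.

**Projected best responses.** Let $f_q(x)=P_q\big((Gx+b)_q\big)$, where each $P_q$ is a Euclidean projection onto a closed convex set or, more generally, a proximal map. Each $P_q$ is nonexpansive, so $L\le\|G\|_2$.

**Corollary 3.** *If $\kappa_2\|G\|_2<1$, then these responses converge under A.1–A.3, whatever the maps $P_q$ are.*

One instance is iterative waterfilling in the Gaussian interference channel, whose best response has this projected form [22]. Let $\Gamma(i)$ be the matrix of cross-to-direct power gain ratios on subcarrier $i$, with zero diagonal. Then $\|G\|_2=\max_i\|\Gamma(i)\|_2$. Assumptions A.2 and A.3 say that each user measures the interference at a single instant and applies the results in order. The resulting condition complements that of [22], which needs only A.1 but takes the worst subcarrier separately for each pair of users.

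A second instance is the minimization of $\frac12\|\Phi x-y\|^2+\sum_qg_q(x_q)$, with closed proper convex $g_q$, by proximal coordinate steps of unit length. Here $G=I-\Phi^T\Phi$. Let $\Phi$ be $M\times Q$ with independent $N(0,1/M)$ entries, and put $\delta=2\sqrt{Q/M}$. With probability at least $1-2e^{-Q/2}$, the singular values of $\Phi$ lie in $[1-\delta,1+\delta]$ [23]. For $\delta\le1$ this gives $\|G\|_2\le3\delta$. Thus $M>36\kappa_2^2Q$ rows, which is of order $Q\log^2Q$, suffice for all our schedules at once. By comparison, $\rho(|G|)$ is at least the average row sum of $|G|$, whose expectation is at least of order $Q/\sqrt M$. That quantity drops below one only when $M$ is of order $Q^2$.

## 5 Conclusion

We have determined how strongly a map must contract in an $\ell_p$ norm for its block iteration to converge under arbitrary update orders and unbounded delays. With ordered snapshots, the threshold is of order $1/\log Q$ for $1<p<\infty$, the same as with no delays. In the Euclidean case, removing either the snapshots or the ordering reduces it to order $Q^{-1/2}$. The best constant in the logarithmic threshold remains to be found.

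# Appendix

## A Proof of Theorems 1 and 3

We first introduce the trajectory seminorm and compare it with the seminorms of the individual blocks.

**The trajectory seminorm.** A *path* is a finite sequence $u=(u(n))_{n\in I}$ in a normed space, indexed by an interval $I$ of integers. For $\lambda\ge0$, its truncated variation [16] is
$$V_\lambda(u)=\max_{t_0<\dots<t_j\text{ in }I}\ \sum_{i=1}^j\big(\|u(t_i)-u(t_{i-1})\|-\lambda\big)^+ .$$
It is continuous and nonincreasing in $\lambda$, and vanishes once $\lambda$ reaches the diameter of the path. The value $V_0(u)$ is the length of the path.

For $p=1$, put $[u]=V_0(u)$. For $p>1$, put
$$[u]^p=\int_0^\infty V_\lambda(u)\,d\nu(\lambda),\qquad d\nu(\lambda)=p(p-1)\lambda^{p-2}\,d\lambda .$$
This integral is finite. For $s\ge0$ and $c>0$,
$$\int_0^\infty(s-\lambda)^+d\nu(\lambda)=s^p,\qquad\int_0^\infty V_{c\lambda}(u)\,d\nu(\lambda)=c^{1-p}[u]^p.\tag{6}$$

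**Lemma 1.**

*(a) $\|u(n)-u(n')\|\le[u]$ for all $n,n'$. If $u$ changes value only once, then $[u]$ is the norm of that jump.*

*(b) If $\sigma$ is a nondecreasing map from an integer interval into $I$, then $[u\circ\sigma]\le[u]$.*

*(c) Let $c_i\ge0$, and suppose that $\|u(n)-u(n')\|\le\sum_ic_i\|v_i(n)-v_i(n')\|$ for all $n,n'$, where the finitely many paths $v_i$ may lie in different spaces. Then, for all $\lambda_i\ge0$,*
$$V_{\sum_ic_i\lambda_i}(u)\le\sum_ic_iV_{\lambda_i}(v_i),\qquad\text{and}\qquad[u]\le\sum_ic_i[v_i].\tag{7}$$

**Proof.** Part (a) follows from the definition and (6). For (b), delete the increments along which $\sigma$ is constant. The remaining increments form an admissible sum for $u$.

The first inequality in (7) follows from the subadditivity of $s\mapsto s^+$. Taking all $\lambda_i=0$ gives the second one for $p=1$.

For $p>1$, discard the constant paths $v_i$ and put $K=\sum_ic_i[v_i]$. We may assume $K>0$, since otherwise $u$ is constant. Take $\lambda_i=\lambda[v_i]$ in the first inequality and integrate against $d\nu(\lambda)$. By (6), $K^{1-p}[u]^p\le\sum_ic_i[v_i]=K$. ∎

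**Comparison with the blocks.** For $p=1$, set $a=b=1$. For $p>1$, set $W=\lceil p^{-1}\log_2Q\rceil\ge1$ and
$$a=1+(p-1)\ln(pQ^{1/p}),\qquad b=\frac{2^p(4^p+1)}{p(1-2^{1-p})}(2W)^{p-1}+2\cdot8^{p-1}.$$
Define
$$\kappa_p=(ab)^{1/p}.$$
For fixed $p>1$ we have $a=O(\log Q)$ and $b=O(\log^{p-1}Q)$. For $p=2$,
$$a\le0.35(\log_2Q+5),\qquad b=136W+16\le68(\log_2Q+3),$$
so $ab<25(\log_2Q+4)^2$. This proves (2).

**Lemma 2.** *Every path $u=(u_1,\dots,u_Q)$ in an $\ell_p$ sum of $Q$ normed spaces satisfies*
$$[u]^p\le a\sum_q[u_q]^p,\tag{8}$$
$$\sum_q[u_q]^p\le b\,[u]^p.\tag{9}$$

For $p=1$, both are equalities, because length in an $\ell_1$ sum is additive. We therefore assume $p>1$.

**Proof of (8).** Put $\theta=1/(pQ^{1/p})$. We claim that every vector $v=(v_q)$ and every $\lambda>0$ satisfy
$$(\|v\|-\lambda)^+\le(p-1)\sum_q\int_0^1\big(|v_q|-(\theta+t)\lambda\big)^+t^{p-2}\,dt.\tag{10}$$
We may assume $\|v\|>\lambda$. Let $s_q=(|v_q|-\theta\lambda)^+$ and $R=(\sum_qs_q^p)^{1/p}$. By Minkowski's inequality, $R\ge\|v\|-\lambda/p>0$. Put $t_q=s_q/R\in[0,1]$, so that $\sum_qt_q^p=1$. The right-hand side of (10) is at least
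$$(p-1)\sum_q\int_0^{t_q}(s_q-t\lambda)\,t^{p-2}dt=\sum_q\Big(s_qt_q^{p-1}-\frac{p-1}{p}\lambda t_q^p\Big)=R-\frac{p-1}p\lambda\ge\|v\|-\lambda .$$
This proves the claim.

Summing (10) over the increments in the definition of $V_\lambda(u)$ gives
$$V_\lambda(u)\le(p-1)\sum_q\int_0^1V_{(\theta+t)\lambda}(u_q)\,t^{p-2}dt .$$
Integrating against $d\nu(\lambda)$ and using (6), we obtain
$$[u]^p\le(p-1)\int_0^1\frac{t^{p-2}}{(\theta+t)^{p-1}}\,dt\ \sum_q[u_q]^p.$$
The interval $[0,\theta]$ contributes at most $1$ to the coefficient, and $[\theta,1]$ contributes at most $(p-1)\ln(1/\theta)$. Their sum is $a$. ∎

**Proof of (9).** *Approximation at one scale.* For $r>0$, define a path $u^r$ with the same initial value as $u$. At each later time $n$, let $u^r(n)=u^r(n-1)$ if $\|u(n)-u^r(n-1)\|\le r$. Otherwise let $u^r(n)=u(n)$, and call $n$ a *reset*. Then $\|u(n)-u^r(n)\|\le r$ for all $n$.

Let $J(r)$ be the number of resets. Both $u^r$ and $J(r)$ are piecewise constant in $r$, so the integrals below are well defined. The jumps of $u^r$ are consecutive increments of $u$, each of norm greater than $r$. Since $s\le2(s-r/2)$ for $s>r$,
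$$rJ(r)\le V_0(u^r)\le2V_{r/2}(u).\tag{11}$$

*Differences of consecutive scales.* Let $d^r=u^r-u^{2r}$. Cut the time interval into pieces at the resets of $u^r$ and of $u^{2r}$. On the first piece $d^r=0$, and on each later piece it takes a constant value $w$. If that piece begins at a reset of $u^r$, then $\|w\|\le2r$. Otherwise it begins at a reset of $u^{2r}$, and $\|w\|\le r$.

In any sum defining $V_\mu(d_q^r)$, at most one increment enters a given piece and at most one leaves it. Also,
$$(|w_q-w'_q|-\mu)^+\le(|w_q|-\mu/2)^++(|w'_q|-\mu/2)^+.$$
Hence $V_\mu(d_q^r)\le2\sum_w(|w_q|-\mu/2)^+$, where the sum runs over the pieces. By (6), $[d_q^r]^p\le2^p\sum_w|w_q|^p$. Summing over $q$ gives
$$\sum_q[d_q^r]^p\le2^p\sum_w\|w\|^p\le2^p\big((2r)^pJ(r)+r^pJ(2r)\big).$$
By (11) and (6),
$$\int_0^\infty r^{p-1}J(r)\,dr\le\frac{2^p}{p(p-1)}[u]^p.$$
Therefore
$$\int_0^\infty\sum_q[d_q^r]^p\,\frac{dr}r\le\frac{2^p(4^p+1)}{p(p-1)}[u]^p.\tag{12}$$

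*Chaining.* Fix $\lambda>0$, and let $r_j=2^{j-2}\lambda$ for $j=0,\dots,W$. Write
$$u=(u-u^{r_0})+\sum_{j=0}^{W-1}d^{r_j}+u^{r_W}.$$
The increments of the first term have norm at most $\lambda/2$. Apply (7) with truncation level $\lambda/2$ for that term, $\lambda/(2W)$ for each middle term, and $0$ for the last term. This gives
$$V_\lambda(u_q)\le\sum_{j=0}^{W-1}V_{\lambda/(2W)}(d_q^{r_j})+V_0(u_q^{r_W}).\tag{13}$$
We sum (13) over $q$ and integrate against $d\nu(\lambda)$.

For the last term, Hölder's inequality and (11) give
$$\sum_qV_0(u_q^{r_W})\le Q^{1-1/p}V_0(u^{r_W})\le2Q^{1-1/p}V_{2^{W-3}\lambda}(u).$$
By (6) and $2^W\ge Q^{1/p}$, its integral is at most $2\cdot8^{p-1}[u]^p$.

In the $j$-th middle term, substitute $r=2^{j-2}\lambda$ and put $\mu_j=2^{1-j}r/W$, so that $\lambda=2W\mu_j$. For fixed $q$, the integral of the middle terms equals
$$(2W)^{p-1}\int_0^\infty p(p-1)\sum_{j=0}^{W-1}\mu_j^{p-1}V_{\mu_j}(d_q^r)\,\frac{dr}r.$$
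The intervals $(\mu_j/2,\mu_j]$ are disjoint and have $\nu$-measure $p(1-2^{1-p})\mu_j^{p-1}$. Since $V_\mu$ is nonincreasing in $\mu$,
$$p(p-1)\sum_j\mu_j^{p-1}V_{\mu_j}(d_q^r)\le\frac{p-1}{1-2^{1-p}}\,[d_q^r]^p.$$
Summing over $q$ and using (12), the middle terms contribute at most
$$\frac{2^p(4^p+1)}{p(1-2^{1-p})}(2W)^{p-1}[u]^p.$$
The two contributions add up to $b[u]^p$. ∎

Theorem 1 is the case $S=0$, $h=f$ of Theorem 3. We prove Theorem 3 in three steps. For a path $u$ with $Q$ blocks, write $E(u)=(\sum_q[u_q]^p)^{1/p}$.

*Step 1: The map contracts trajectories.* Let $u$ be a path in $X$. By (9), Lemma 1(c) and (8), in that order,
$$E(h\circ u)\le b^{1/p}[h\circ u]\le b^{1/p}L[u]\le\kappa_pL\,E(u).$$
For $h=f$, this is (4). By (5) and Lemma 1(c),
$$[f_q\circ u]\le\sum_rS_{qr}[u_r]+[h_q\circ u].$$
Hence
$$E(f\circ u)\le\beta E(u).\tag{14}$$
Applied to paths of two points, (14) shows that $f$ is a contraction. Thus $f$ has a unique fixed point $x^\star$.

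*Step 2: The whole run is bounded.* Let $z(n)=f(x(n))$, and let $t_q=\min\mathcal T_q$. For $n>t_q$, let $\pi_q(n)$ be the last element of $\mathcal T_q$ smaller than $n$, and let $\sigma_q(n)=\tau_q(\pi_q(n))$. For $n\le t_q$, let $\pi_q(n)=\sigma_q(n)=0$. Both functions are nondecreasing, by A.3, and both are at most $n$. By the definition of Algorithm 1,
$$x_q(n)=\alpha x_q(\pi_q(n))+(1-\alpha)z_q(\sigma_q(n))+e_q(n),\tag{15}$$
where $e_q(n)=(1-\alpha)(x_q(0)-z_q(0))$ for $n\le t_q$, and $e_q(n)=0$ afterwards.

For $N\ge n_k$, let $E_k(N)$ be the value of $E$ on the path $x$ restricted to $[n_k,N]$. Apply Lemma 1 to (15) on $[0,N]$, take the $\ell_p$ norm over $q$, and use (14). We obtain
$$E_0(N)\le\gamma E_0(N)+(1-\alpha)\|f(x(0))-x(0)\|.$$
Since $E_0(N)$ is finite and $1-\gamma=(1-\alpha)(1-\beta)$,
$$E_0(N)\le\frac{\|f(x(0))-x(0)\|}{1-\beta}\qquad\text{for every }N.\tag{16}$$

*Step 3: Each round contracts the tail.* For $n\ge n_{k+1}$, the definition of a round and A.3 give $e_q(n)=0$ and
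$$n_k\le\sigma_q(n)\le\pi_q(n)<n.$$
Apply Lemma 1 to (15) on $[n_{k+1},N]$, and apply (14) on $[n_k,N]$. This gives
$$E_{k+1}(N)\le\gamma E_k(N).$$
By Lemma 1(a) and (16), for $n_k\le n\le N$,
$$\|x(n)-x(N)\|\le E_k(N)\le\frac{\gamma^k}{1-\beta}\|f(x(0))-x(0)\|.$$
So $x(n)$ is a Cauchy sequence, with a limit $\bar x\in X$. Passing to the limit in Algorithm 1 along $\mathcal T_q$, and using A.1, gives $\bar x_q=f_q(\bar x)$ for every $q$. Hence $\bar x=x^\star$, and letting $N\to\infty$ proves (3). ∎

## B Proof of Theorem 2

In all three parts $f(x)=Gx$, and $\mathbf 1$ denotes the vector of ones.

**Part (a).** Let $\eta_j=\sum_{i=1}^j1/i$, with $\eta_0=0$. Define
$$G_{qq}=0,\qquad G_{qr}=\frac{1}{\eta_{Q-1}(q-r)}\quad(q\ne r).$$
The discrete Hilbert transform, with kernel $1/(q-r)$ for $q\neq r$, is bounded on $\ell_p(\mathbb Z)$ for $1<p<\infty$ [24]. Call its norm $c_p$. Hilbert's inequality gives $c_2=\pi$. Since $\eta_{Q-1}\ge\ln Q$, we have $\|G\|_p\le c_p/\ln Q$.

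Start from $\mathbf 1$ and update $q=1,\dots,Q$ cyclically, without delays. Let $x^{(k)}$ be the state after $k$ sweeps, and put $y^{(k)}=(-1)^kx^{(k)}$. Then
$$y_q^{(k)}=\frac1{\eta_{Q-1}}\Big(\sum_{r<q}\frac{y_r^{(k)}}{q-r}+\sum_{r>q}\frac{y_r^{(k-1)}}{r-q}\Big).$$
All coefficients are positive, and they sum to $(\eta_{q-1}+\eta_{Q-q})/\eta_{Q-1}\ge1$. By induction, $y_q^{(k)}\ge1$ for all $k$ and $q$. So $x^{(k)}$ alternates in sign and does not converge.

In the remaining parts, $H$ is a Hadamard matrix of order $Q$ and $G=H/Q$. Thus $\|G\|_2=Q^{-1/2}<1$, and the only fixed point is $0$. Under A.1, any limit of (1) is a fixed point.

**Part (b).** Write $G=G^+-G^-$, where $G^+$ and $G^-$ are the entrywise positive and negative parts. Let $x(0)=\mathbf 1$ and $x(1)=Gx(0)$. For $n\ge1$, all processors update, with $\tau_r^q(n)=n-1$ if $G_{qr}>0$ and $\tau_r^q(n)=n$ otherwise. This schedule satisfies A.1 and A.3, and
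$$x(n+1)=G^+x(n-1)-G^-x(n).$$
Because $\mathbf 1^T(G^++G^-)=\mathbf 1^T$, the quantity
$$(-1)^n\,\mathbf 1^T\big(x(n)-G^+x(n-1)\big)$$
is the same for all $n\ge1$. At $n=1$ it equals $\mathbf 1^TG^-\mathbf 1$, which is positive because $H$ has a negative entry. Hence $x(n)$ does not tend to $0$.

**Part (c).** Both $G$ and $G-I$ are invertible. Choose $x(0)$ with $G(G-I)x(0)=\mathbf 1$, and let $x(1)=Gx(0)$.

We proceed in phases of $2Q$ steps and maintain the following property. At the start of a phase, each processor $q$ has two snapshots $y^{q,+}$ and $y^{q,-}$ from the preceding phase such that
$$(Gy^{q,+})_q-(Gy^{q,-})_q=1.\tag{17}$$
For the first phase, take $y^{q,+}=x(1)$ and $y^{q,-}=x(0)$.

Label the steps of a phase by the pairs $(j,s)$, with $1\le j\le Q$ and $s=\pm1$. At step $(j,s)$ all processors update. Processor $q$ uses $y^{q,+}$ if $sH_{jq}=1$, and $y^{q,-}$ otherwise. Call the resulting state $\tilde y^{j,s}$. By (17),
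$$\tilde y_q^{j,+}-\tilde y_q^{j,-}=H_{jq}\qquad\text{for every }q.$$
Therefore
$$(G\tilde y^{j,+})_j-(G\tilde y^{j,-})_j=\frac1Q\sum_qH_{jq}^2=1,$$
which is (17) for the next phase.

The schedule satisfies A.1 and A.2, with delays at most $4Q$. Every phase contains two states at distance $\sqrt Q$, so the run does not converge. ∎
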